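# Unique spreading models and the hierarchy of higher order spreading models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Argyros's unique spreading model problem in the negative: all spreading models of a Banach space can be equivalent without being equivalent to the basis of $\ell_p$ or $c_0$. Among subsymmetric spaces of finite cotype, and among symmetric spaces not containing $c_0$, the possible unique spreading models are exactly the submultiplicative ones. There are uniformly convex counterexamples. There is also a counterexample with a symmetric basis in which uniqueness holds at every finite order. Finally, we answer the stabilization question of Argyros, Kanellopoulos and Tyros by constructing one separable reflexive space whose hierarchy of spreading models increases strictly at every countable ordinal.

## 1. Introduction

All spaces are real. A sequence $(x_j)$ generates the spreading model $c\mapsto\lim\|\sum_{i\le n}c_ix_{j_i}\|$ if these limits exist as $j_1<\dots<j_n$ tend to infinity. Argyros, Kanellopoulos and Tyros [AKT] define spreading models of order $\xi<\omega_1$ in the same way, using vectors indexed by a regular thin family of order $\xi$ and limits along plegma families. For finite order $k$ the index set is $[\mathbb N]^k$, and $(s_1,\dots,s_n)$ is plegma when
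$$s_1(1)<\dots<s_n(1)<s_1(2)<\dots<s_n(2)<\dots<s_1(k)<\dots<s_n(k).\tag{1.1}$$

A *subsymmetric space* $E$ is the completion of $c_{00}$ under a norm with $\|e_1\|=1$ that is invariant under sign changes and spreading of coordinates. It is *symmetric* if the norm is also permutation invariant. A Banach space has *unique spreading model $E$* if it contains a normalized weakly null sequence, and every spreading model generated by such a sequence is equivalent to $\|\cdot\|_E$.

### The problems and previous results

**The unique spreading model problem (Argyros).** *Must a unique spreading model be equivalent to the norm of $c_0$ or of some $\ell_p$?*

The question appears in [AOST]. It is Problem 4 in [DLT] and Problem 1 in [AM2]. Krivine's theorem gives a positive answer when the equivalence constants are uniform. Androulakis, Odell, Schlumprecht and Tomczak-Jaegermann [AOST] proved a positive answer when $1$ belongs to the Krivine set of the model. Argyros and Motakis [AM2] showed that uniqueness need not become uniform in any subspace, but their model is $\ell_1$. Spaces without $\ell_p$ or $c_0$ spreading models were constructed by Odell and Schlumprecht [OS], and for all orders in [AKT3]. Those constructions do not give uniqueness.

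**The stabilization question ([AKT, §4]).** *Does the hierarchy $(\mathcal{SM}_\xi(X))_{\xi<\omega_1}$ of a separable space $X$ stabilize, at least up to equivalence?*

Spaces separating given levels are constructed in [AKT2, AKT3]. In those examples the space depends on the level.

### New results

For finite sequences $a,b$, let $a\otimes b$ be the concatenation $(a_1b,a_2b,\dots,a_nb)$. Call $E$ *submultiplicative* if $\|a\otimes b\|_E\le C\|a\|_E\|b\|_E$ for some constant $C$.

Let $E(\mathbb Q)$ be the completion of the finitely supported functions on $\mathbb Q$, normed by listing their values from left to right and taking the $E$-norm. This space is finitely representable in $E$, and is isometric to $E$ when $E$ is symmetric. Hence it contains no copy of $c_0$ if $E$ has finite cotype, or if $E$ is symmetric and contains no copy of $c_0$.

**Theorem A.** *Let $E$ be a subsymmetric space such that $E(\mathbb Q)$ does not contain $c_0$. The following are equivalent.*

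1. *Some Banach space has unique spreading model $E$.*
2. *Some reflexive space with a $1$-unconditional basis has unique spreading model $E$.*
3. *$E$ is submultiplicative.*

For example, the Lorentz space $\ell_{2,1}$ is a unique spreading model. This answers Argyros's question negatively, and hence also its countable version [DLT, Problem 5].

**Theorem B.** *For $1<q<p<\infty$ there is a uniformly convex space with a $1$-unconditional basis whose unique spreading model is the Lorentz space $\ell_{p,q}$.*

**Theorem C.** *There is a reflexive symmetric space $E$, whose basis is not equivalent to that of $c_0$ or any $\ell_p$, with the following property. For every $k\in\mathbb N$, every spreading model of order $k$ generated by a normalized weakly null $[\mathbb N]^k$-sequence in $E$ is equivalent to the basis of $E$.*

**Theorem D.** *There is a reflexive space $Z$ with a $1$-unconditional basis which, for every $1\le\xi<\omega_1$, has a spreading model of order $\xi$ not equivalent to any of its spreading models of smaller order.*

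The construction for Theorem A is a form of saturation under constraints [OS, AM1], with overlapping layers as in [AOST, §2]. Theorem C combines it with Altshuler's symmetrization [A] through a fixed point argument. Theorem D builds on the plegma norms of [AKT, Example 1].

We use James's standard criteria [LT]. An unconditional basis is boundedly complete if and only if its span does not contain $c_0$. Its span is reflexive if and only if it contains neither $c_0$ nor $\ell_1$. Both conditions can be tested on normalized block sequences.

## 2. The space $X_E$

Fix a subsymmetric space $E$. Write $1_n$ for a sequence of $n$ ones, $\lambda(n)=\|1_n\|_E$, and $u^*$ for the decreasing rearrangement of $|u|$. Unless the basis of $E$ is equivalent to that of $\ell_1$, we have $\lambda(n)/n\to0$ [AKT, Proposition 6.2].

### Schemes

A *row* is a finite, possibly empty, sequence $b$ of nonnegative numbers. For $u\in E$ put
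$$b[u]=\sup_\phi\sum_j b_j|u_{\phi(j)}|.$$
Here $\phi$ ranges over the injective maps from subsets of the positions of $b$ into $\mathbb N$. If $E$ is not symmetric, we also require $\phi$ to be increasing. In the symmetric case, $b[u]=\sum b_j^*u_j^*$.

A *scheme* is a finite list $\beta=(b^l)_l$ of rows. **Every function on rows is extended to schemes by summing over the rows.** Let $d(\beta)$ be the largest length of a row, and put
$$\|\beta\|=\sup_{\|u\|_E\le1}\beta[u],\qquad h(\beta)=\sum_l\|b^l\|_\infty=\beta[e_1]\le\|\beta\|.$$
Deleting entries, or replacing them by zero, does not increase $\|\beta\|$. A scheme with one row $b$ has norm at most $\|b\|_{E^*}$.

For a nonnegative, positively homogeneous function $\pi$ on rows, put
$$\|\pi\|=\sup\{\pi(\beta):\|\beta\|\le1\}.$$

**Lemma 2.1.** *Suppose that $E(\mathbb Q)$ does not contain $c_0$ and that $\|\pi\|<\infty$. For every $\varepsilon>0$ there is $m$ such that $\pi(\beta)\le\varepsilon$ whenever $\|\beta\|\le1$ and $h(\beta)\le1/m$.*

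*Proof.* Otherwise there are schemes with $\|\beta_r\|\le1$, $h(\beta_r)\to0$ and $\pi(\beta_r)>\varepsilon$. Let $B=B_E\cap c_{00}$. We show that the functions $u\mapsto\beta_r[u]$ tend weakly to zero in $\ell_\infty(B)$. They are uniformly bounded, so it suffices to show that $\lim_r\lim_{u\to\mathcal V}\beta_r[u]=0$ for every ultrafilter $\mathcal V$ on $B$.

For $u\in B$, choose an injection $p_u:\mathbb N\to\mathbb N$ with $|u(p_u(j))|=u_j^*$. Put $v_j=\lim_{\mathcal V}u_j^*$. The relation "$p_u(i)<p_u(j)$ for $\mathcal V$-most $u$" is a linear order on $\mathbb N$. Embed it in $\mathbb Q$ by $j\mapsto q_j$. For finite $A$,
$$\Big\|\sum_{j\in A}v_je_{q_j}\Big\|_{E(\mathbb Q)}=\lim_{\mathcal V}\Big\|\sum_{j\in A}u_j^*e_{p_u(j)}\Big\|_E\le1.$$
By bounded completeness, $\sum v_je_{q_j}$ converges. In particular $v_j\to0$.

For $J<K$, split $u$ into its $J$ largest entries, the next $K-J$ entries, and the rest. This gives
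$$\lim_{\mathcal V}\beta_r[u]\le Jh(\beta_r)+\Big\|\sum_{j>J}v_je_{q_j}\Big\|+d(\beta_r)v_{K+1}.$$
Letting $K$, then $r$, then $J$ tend to infinity proves the weak convergence.

By Mazur's theorem, convex combinations $\sum t_r\beta_r[\,\cdot\,]$ have arbitrarily small supremum on $B$. This supremum is the norm of the scheme $\gamma$ listing all the rows $t_rb$ with $b\in\beta_r$. But $\pi(\gamma)>\varepsilon$, which contradicts $\|\pi\|<\infty$. ∎

### The norm

Let $(W_m)_{m\ge1}$ be the smallest system of sets of nonnegative finitely supported functionals satisfying the two rules below. A finite sequence $(g_j)$ in $W_1$ is called *fast* if, whenever $i<j$, $g_i\ne0$ and $M=\max\operatorname{supp}g_i$, the term $g_j$ belongs to $W_M$ and is supported in $(M,\infty)$.

* **(W1)** Zero and all coordinate functionals belong to every $W_m$.
* **(W2)** Let $\beta=(b^l)_l$ satisfy $\|\beta\|\le1$ and $h(\beta)\le1/m$. For each $l$, let $(g_j^l)_j$ be a fast sequence supported in $[d(\beta),\infty)$. Then
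$$f=\frac12\sum_l\sum_jb_j^lg_j^l\in W_m.$$

Different rows may use overlapping functionals. The first nonzero $g^l_j$ in a row is its *leading term*.

Clearly $W_{m+1}\subseteq W_m$. Induction on the construction shows that all coefficients are at most $1$, and that restriction to a subset of $\mathbb N$ preserves both fastness and membership in $W_m$. Put
$$\nu_m(x)=\sup_{g\in W_m}g(|x|),\qquad \|x\|=\nu_1(x).$$
Let $X_E$ be the completion of $c_{00}$ under $\|\cdot\|$. Its unit vectors form a normalized $1$-unconditional basis.

For a row $b$, define
$$b\langle x\rangle_m=\sup\Big\{\sum_jb_jg_j(|x|):(g_j)\text{ is a fast sequence in }W_m\Big\}.$$
Rule (W2) gives
$$\beta\langle x\rangle_1\le2\|\beta\|\,\|x\|\qquad\text{if }\min\operatorname{supp}x\ge d(\beta).\tag{2.1}$$
Suppose that $1\le M_0<\dots<M_n$, that $x_i$ is supported in $(M_{i-1},M_i]$, and that $b$ is the concatenation of rows $b^1,\dots,b^n$. Concatenating fast sequences gives
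$$b\Big\langle\sum_ix_i\Big\rangle_1\ge\sum_ib^i\langle x_i\rangle_{M_{i-1}}.\tag{2.2}$$

**Lemma 2.2.** *If $\lambda(N)/N\le1/m$ and $x\in c_{00}$ is supported in $[M,\infty)$, then*
$$\|x\|\le2\nu_m(x)+\sup\{\beta\langle x\rangle_M:\|\beta\|\le1,\ d(\beta)\le N\}\le2\nu_m(x)+N\nu_M(x).$$

*Proof.* Assume $x\ge0$, and let $S$ denote the supremum. A functional from (W1) gives at most $\nu_m(x)$. Let $f$ be as in (W2), with all its terms restricted to $\operatorname{supp}x$. Mark the $N$ largest entries of each row, or all entries if the row is shorter.

Replacing the marked entries by zero gives a scheme $\beta'$ with $\|\beta'\|\le1$ and
$$h(\beta')\le\beta[1_N]/N\le1/m.$$
So the unmarked terms contribute at most $\nu_m(x)$ to $f(x)$. The leading terms contribute at most $\frac12h(\beta)\|x\|\le\frac12\|x\|$. All other terms lie in $W_M$, so the marked ones among them contribute at most $S/2$.

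Thus $\|x\|\le\nu_m(x)+\frac12\|x\|+\frac12S$, which is the first inequality. The second follows from $h(\beta)\le\|\beta\|$. ∎

## 3. The asymptotic structure of $X_E$

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. In §§3–5, limits over indices of vectors are taken along $\mathcal U$.

Call a bounded sequence $\mathbf x=(x_j)$ of finitely supported vectors in $X_E$ *escaping* if $\lim_j\min\operatorname{supp}x_j=\infty$, where $\min\emptyset=\infty$. Put $\|\mathbf x\|=\lim_j\|x_j\|$. Define the *profiles* $\pi^\pm$ of $\mathbf x$ by
$$\pi^{(m)}(b)=\lim_jb\langle x_j\rangle_m,\qquad\pi^+=\pi^{(1)},\qquad\pi^-=\lim_{m\to\infty}\pi^{(m)}.$$
The last limit is decreasing. All these functions are equi-Lipschitz in $b$. Hence both limits are uniform on rows of bounded length with $\|b\|_\infty\le1$. By homogeneity, they are also uniform on schemes with $d(\beta)$ bounded and $h(\beta)\le1$.

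For functions on rows, define
$$(\pi_1*\dots*\pi_n)(b)=\max\sum_i\pi_i(b^i),$$
where the maximum is over all ways to cut $b$ into consecutive, possibly empty, rows $b^1,\dots,b^n$.

**Proposition 3.1.** *Assume $\lambda(N)/N\to0$. Let $\mathbf x_i=(x_{i,j})_j$, $i\le n$, be escaping sequences with profiles $\pi_i^\pm$, and put*
$$D=\lim_{j_1}\dots\lim_{j_n}\Big\|\sum_ix_{i,j_i}\Big\|.$$

*(a) $\frac13\|\mathbf x_i\|\le\|\pi_i^-\|\le\|\pi_i^+\|\le2\|\mathbf x_i\|$.*

*(b) $D\ge\frac12\|\pi_1^-*\dots*\pi_n^-\|$.*

*(c) If $E(\mathbb Q)$ does not contain $c_0$, then $D\le2\max_i\|\mathbf x_i\|+\|\pi_1^+*\dots*\pi_n^+\|$.*

*Proof.* (a) Drop the index $i$. The upper bound follows from (2.1). Apply Lemma 2.2 to $x_j$, and take the limit first in $j$ and then in $M$. This yields
$$\|\mathbf x\|\le2\pi^{(m)}(1_1)+\|\pi^-\|.$$
Let $m\to\infty$ and use $\pi^-(1_1)\le\|\pi^-\|$.

(b) Fix a scheme with $\|\beta\|\le1$ and a cut of each of its rows. Apply (2.1) and (2.2), with $M_0\ge d(\beta)$ and with $M_{i-1}$ depending only on $j_1,\dots,j_{i-1}$. The claim follows because $\lim_{j_i}b\langle x_{i,j_i}\rangle_{M_{i-1}}\ge\pi_i^-(b)$ for every row $b$.

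(c) Fix $\varepsilon>0$, and choose $m$ by Lemma 2.1 to work for all the $\pi_i^+$. In computing $D$, we may assume that the vectors $y_i=|x_{i,j_i}|$ are successive, are supported in $[m,\infty)$, satisfy $\|y_i\|\le\|\mathbf x_i\|+\varepsilon$, and satisfy
$$b\langle y_i\rangle_1\le\pi_i^+(b)+\varepsilon\|b\|_\infty\tag{3.1}$$
for every row of length at most $\max\operatorname{supp}(y_1+\dots+y_{i-1})$.

Put $y=\sum y_i$. Say that a nonzero functional supported in $\operatorname{supp}y$ *starts at $i$* if its first coordinate lies in $\operatorname{supp}y_i$. We claim that
$$g(y_i)\le\varepsilon\qquad\text{if }g\in W_m\text{ starts before }i.\tag{3.2}$$
For a coordinate functional the left side is zero. Otherwise $g$ is obtained from a scheme $\gamma$ with $\|\gamma\|\le1$, $h(\gamma)\le1/m$ and $d(\gamma)\le\min\operatorname{supp}g$. Then (3.1) and the choice of $m$ give $g(y_i)\le\frac12(\pi_i^+(\gamma)+\varepsilon)\le\varepsilon$.

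Now let $f\in W_1$. If $f$ comes from (W1), then $f(y)\le\max\|y_i\|$. Otherwise write $f$ as in (W2), with all terms restricted to $\operatorname{supp}y$. Cut each row $b^l$ into pieces $b^{l,1},\dots,b^{l,n}$ so that the nonzero terms belonging to the $i$th piece are exactly those starting at $i$. Let $i_0$ be the least index at which a term starts; if there is none, then $f(y)=0$. Note that $d(\beta)\le\max\operatorname{supp}y_{i_0}$.

Every contribution to $f(y)$ is covered by one of the following four estimates.

* The leading terms contribute at most $\frac12\|y\|$.
* For each $l$ and $i$, at most one term of row $l$ starts before $i$ and meets $\operatorname{supp}y_i$. A nonleading term belongs to $W_m$. By (3.2), the action of nonleading terms on vectors after their starting index contributes at most $n\varepsilon/2$.
* The action on $y_{i_0}$ contributes at most $\|y_{i_0}\|$.
* By (3.1), the action on $y_i$ of the terms starting at $i$, summed over $i>i_0$, contributes at most
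$$\frac12\sum_l\sum_{i>i_0}\big(\pi_i^+(b^{l,i})+\varepsilon\|b^l\|_\infty\big)\le\frac12\|\pi_1^+*\dots*\pi_n^+\|+\frac{n\varepsilon}2.$$

Taking the supremum over $f$ gives
$$\|y\|\le\tfrac12\|y\|+\max_i\|\mathbf x_i\|+\tfrac12\|\pi_1^+*\dots*\pi_n^+\|+(n+1)\varepsilon.$$
This proves (c). ∎

Let $\mathbf x$ be a normalized block sequence, and put $\alpha=\pi^-(1_1)$. Since $\pi^-(b)\le\alpha\|b\|_1$, part (a) forces $\alpha>0$. Apply (b) to $\mathbf x_i=c_i\mathbf x$, using a single row cut into single entries. We obtain
$$\lim_{j_1}\dots\lim_{j_n}\Big\|\sum_ic_ix_{j_i}\Big\|\ge\frac\alpha2\|c\|_E.\tag{3.3}$$
This estimate needs only $\lambda(N)/N\to0$. The constant $\alpha$ depends on the sequence, as Krivine's theorem requires of any counterexample.

## 4. Proofs of Theorems A and B

### Proof of Theorem A

The implication (2)⇒(1) is trivial.

**(3)⇒(2).** If the basis of $E$ is equivalent to that of $\ell_1$, take the Figiel–Johnson Tsirelson space. Otherwise take $X_E$.

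Let $\mathbf x$ be a normalized block sequence and let $c\ge0$. Take a scheme with $\|\beta\|\le1$, and cut its rows into pieces $b^{l,1},\dots,b^{l,n}$. The scheme $\gamma=(c_ib^{l,i})_{l,i}$ satisfies $\gamma[u]\le\beta[c\otimes u]$ for $u\in c_{00}$. Hence $\|\gamma\|\le C\|c\|_E$, and therefore
$$\|c_1\pi^+*\dots*c_n\pi^+\|\le C\|c\|_E\|\pi^+\|\le2C\|c\|_E.$$
Proposition 3.1(c) and (3.3) now give
$$\frac\alpha2\|c\|_E\le\lim_{j_1}\dots\lim_{j_n}\Big\|\sum_ic_ix_{j_i}\Big\|\le(2+2C)\|c\|_E.\tag{4.1}$$
Thus no normalized block sequence is equivalent to the basis of $c_0$ or $\ell_1$, and $X_E$ is reflexive. Every normalized weakly null sequence has a subsequence that differs from a normalized block sequence by a norm null sequence. So (4.1) proves (2).

**(1)⇒(3).** We use [AOST, Proposition 3.2]:

> Given spreading models $F_n$ of normalized weakly null sequences in $X$, and constants $C_n>0$ with $\sum1/C_n<\infty$, some seminormalized weakly null sequence in $X$ has a spreading model $F$ with $F_n\le C_nF$ for every $n$.

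Under (1), there is a constant $K$ such that every spreading model of a normalized weakly null sequence is at most $K\|\cdot\|_E$. Otherwise we could choose $F_n\not\le4^n\|\cdot\|_E$ and $C_n=2^n$, and the resulting $F$ would not be equivalent to $\|\cdot\|_E$.

Let a normalized weakly null sequence $(x_j)$ generate a model $G$, and let $b\ne0$ have length $r$. The normalizations of the vectors $\sum_jb_jx_{(i-1)r+j}$ are weakly null and generate the model $a\mapsto G(a\otimes b)/G(b)$. Hence $G(a\otimes b)\le K\|a\|_EG(b)$. Since $G$ is equivalent to $\|\cdot\|_E$, (3) follows. ∎

**Example.** For $1<p<\infty$, the Lorentz space $\ell_{p,1}$ has the norm
$$\|a\|=\sum_j\big(j^{1/p}-(j-1)^{1/p}\big)a_j^*=\int_0^\infty\#\{|a|>t\}^{1/p}\,dt.$$
It is symmetric and boundedly complete. It is submultiplicative, by the triangle inequality applied to
$$|a|\otimes|b|=\int_0^{\|a\|_\infty}\!\!\int_0^{\|b\|_\infty}1_{\{|a|>s\}}\otimes1_{\{|b|>t\}}\,dt\,ds.\tag{4.2}$$
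For $1\le q<p$, the basis of $\ell_{p,q}$ is not equivalent to that of $c_0$ or any $\ell_r$. Indeed $\lambda(n)\asymp n^{1/p}$ would force $r=p$, whereas $(j^{-1/p})_{j\le n}$ has norm of order $(\log n)^{1/q}$.

### Proof of Theorem B

Take $E=\ell_{p,1}$, and define $\eta\in(0,1)$ by $1/q=1-\eta+\eta/p$. Consider the Calderón product norms
$$\mu_m(y)=\inf\{\nu_m(x)^{1-\eta}\|z\|_p^\eta:|y|=x^{1-\eta}z^\eta\},$$
where $x,z\ge0$ have the same support as $y$. Let $Y=X_E^{1-\eta}\ell_p^\eta$ be the completion of $c_{00}$ under $\mu_1$. The corresponding product $F=E^{1-\eta}\ell_p^\eta$ is $\ell_{p,q}$ with an equivalent norm [C].

Hölder's inequality shows that $Y$ is $q$-convex with constant one. It is also $s$-concave with constant one for $s=p/\eta$. To see this, factor $y=(\sum|y_i|^s)^{1/s}$ as $x^{1-\eta}z^\eta$. Then $z_i=z(|y_i|/y)^{1/\eta}$ satisfies $|y_i|=x^{1-\eta}z_i^\eta$ and $\sum z_i^p=z^p$. Therefore $Y$ is uniformly convex [LT, II, Theorem 1.f.1].

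Let $(y_j)$ be a normalized block sequence in $Y$ that generates a spreading model. We show that the model is equivalent to $\|\cdot\|_F$.

*Upper estimate.* Factor $|y_j|=x_j^{1-\eta}z_j^\eta$ with $\|x_j\|=1$ and $\|z_j\|_p\le2$. If $|c|=a^{1-\eta}b^\eta$, then
$$\Big|\sum c_iy_{j_i}\Big|=\Big(\sum a_ix_{j_i}\Big)^{1-\eta}\Big(\sum b_iz_{j_i}\Big)^\eta.$$
By (4.1), the model is at most $4\|c\|_F$.

*Lower estimate.* Two factorizations $(x,z)$ and $(x',z')$ of $y$ give a third one, $(x\wedge x',z\vee z')$. Put $\kappa=1/(1-\eta)$, normalize $\|z\|_p=\|z'\|_p=1$, and apply Lemma 2.2 to $x\wedge x'$. For $y$ supported in $[M,\infty)$, this gives
$$\mu_1(y)^\kappa\le2^{\eta\kappa}\big(2\mu_m(y)^\kappa+N\mu_M(y)^\kappa\big),$$
where $N$ depends only on $m$.

It follows that $\alpha=\inf_m\lim_j\mu_m(y_j)$ is positive. Indeed, if it were zero, letting $M\to\infty$ would bound $\lim_j\mu_m(y_j)$ away from zero independently of $m$.

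Suppose that $M_0\ge n$ and that $x_i$ is supported in $(M_{i-1},M_i]$. By (2.1) and (2.2),
$$\Big\|\sum_{i\le n} x_i\Big\|\ge\tfrac12\big\|(\nu_{M_{i-1}}(x_i))_i\big\|_E.$$
Apply this to the first factor of an arbitrary factorization of $\sum c_iy_{j_i}$, where $y_{j_i}$ is supported in $(M_{i-1},M_i]$. We get
$$\mu_1\Big(\sum c_iy_{j_i}\Big)\ge2^{\eta-1}\big\|(c_i\mu_{M_{i-1}}(y_{j_i}))_i\big\|_F.$$
Taking iterated limits shows that the model is at least $2^{\eta-1}\alpha\|c\|_F$. Normalized weakly null sequences reduce to block sequences as before. ∎

## 5. Proof of Theorem C

### A fixed point

Let $H(n)=\sum_{j\le n}1/j$, and choose $R_m$ with $H(R_m)\ge4^m$. Define
$$\sigma_m(a)=2^{-m}\sum_{j\le R_m}\frac{a_j^*}{j},\qquad\sigma(a)=(\sigma_m(a))_{m\ge1}.$$
Each $\sigma_m$ is a permutation invariant norm equivalent to $\|\cdot\|_\infty$, and $\sigma(a)\in\ell_1$ for $a\in c_{00}$. Since $H(nk)\le H(n)+H(k)$, identity (4.2) gives the coordinatewise inequality
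$$\sigma(a\otimes b)\le\|b\|_\infty\,\sigma(a)+\|a\|_\infty\,\sigma(b).\tag{5.1}$$

The norms of symmetric spaces, ordered pointwise on $c_{00}$, form a complete lattice: the supremum norm is the least element, and pointwise suprema are again such norms. Consider the map sending $\|\cdot\|_E$ to
$$a\longmapsto\max\{\|a\|_\infty,\|\sigma(a)\|_{X_E}\}.$$
It takes values in this lattice, because $\|\sigma(e_1)\|_1=1$. It is increasing, because enlarging the norm of $E$ decreases the norms of schemes and so enlarges every $W_m$. By the Knaster–Tarski theorem, there is a symmetric space $E$ with
$$\|a\|_E=\max\{\|a\|_\infty,\|\sigma(a)\|_X\},\qquad X=X_E.\tag{5.2}$$
This formula extends by continuity to all $a\in E$.

By (5.1), $E$ is submultiplicative with constant $2$. Moreover $\lambda(n)\le H(n)$ and $\lambda(R_m)\ge2^m$. So the basis of $E$ is not equivalent to that of $c_0$ or any $\ell_p$. By (3.3), $X$ does not contain $c_0$, and its basis is boundedly complete.

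The basis of $E$ is also boundedly complete. Suppose that the initial segments of a scalar sequence $a$ are bounded in $E$. Then $a\in c_0$, since $\lambda$ is unbounded, and $\sigma(a)\in X$, by bounded completeness of $X$. The vectors $\sigma(a|_{(n,\infty)})$ are dominated by $\sigma(a)$ and tend to zero coordinatewise, hence in $X$. So the initial segments of $a$ are Cauchy in $E$.

Consequently the proof of Theorem A applies to $X$. In particular, $X$ is reflexive.

### Profiles as vectors

Write $\bigoplus_i u_i$ for a sum of disjointly supported copies of vectors $u_i\in E$.

**Lemma 5.1.** *To every escaping sequence $\mathbf x$ in $X$ one can assign vectors $u^\pm(\mathbf x)\in E$, with $\frac13\|\mathbf x\|\le\|u^\pm(\mathbf x)\|_E\le4\|\mathbf x\|$, such that always*
$$\frac14\Big\|\bigoplus_ic_iu^-(\mathbf x_i)\Big\|_E\le\lim_{j_1}\dots\lim_{j_n}\Big\|\sum_ic_ix_{i,j_i}\Big\|_X\le7\Big\|\bigoplus_ic_iu^+(\mathbf x_i)\Big\|_E.$$

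*Proof.* A profile $\pi$ is monotone and sublinear on rows of any given length, and it is unchanged by inserting zeros. Thus $K(n)=\pi(1_n)$ is nondecreasing. Averaging the $n+1$ rows obtained by replacing one entry of $1_{n+1}$ by zero shows that $K(n)/n$ is nonincreasing.

Hence $K(j)\le(1+j/n)K(n)$ and $K(j)\le jK(1)$. So the least concave majorant $\widehat K$ on $\{0,1,2,\dots\}$ satisfies $K\le\widehat K\le2K$. Let $u$ be its sequence of increments, which is nonnegative and nonincreasing. Decomposing a row into indicators of its level sets gives
$$\pi(b)\le\sum_jb_j^*u_j.$$

Now take profiles $\pi_1,\dots,\pi_n$ with associated sequences $u_1,\dots,u_n$. Put $\Pi=\pi_1*\dots*\pi_n$ and $v=\bigoplus u_i$. Then
$$\Pi(b)\le\sum_jb_j^*v_j^*,\qquad\Pi(1_k)\ge\frac12\sum_{j\le k}v_j^*.$$
Let $b$ be a nonincreasing row with $\|b\|_{E^*}\le1$, extended by zeros. The scheme with rows $(b_k-b_{k+1})1_k$ has norm at most one, and its $\Pi$-value is at least $\frac12\sum b_jv_j^*$.

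For $n=1$, this and bounded completeness show that each $u_i$ lies in $E$. For general $n$, we conclude that
$$\tfrac12\|v\|_E\le\|\Pi\|\le\|v\|_E.$$
The lemma now follows from Proposition 3.1. In part (c), use $|c_i|\,\|\mathbf x_i\|\le3\|c_iu^+(\mathbf x_i)\|_E$. ∎

### Induction on the order

For a bounded family $(x_s)_{s\in[\mathbb N]^k}$, let $\lim_s$ denote $\lim_{s(1)}\dots\lim_{s(k)}$. Call the family *centered* if $\lim_sx_s=0$ coordinatewise. Let $\operatorname{Lim}$ denote the iterated limit over the variables in (1.1), with the leftmost variable outermost. Put
$$|c|_{\mathbf x}=\operatorname{Lim}\Big\|\sum_ic_ix_{s_i}\Big\|.$$
If the family generates a spreading model of order $k$, then $|\cdot|_{\mathbf x}$ is that model.

We use two elementary facts about spaces with a $1$-unconditional basis.

* **(F1)** If $y_j\to y$ coordinatewise and $z$ is fixed, then $|y_j|\wedge|z|\to|y|\wedge|z|$ in norm.
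* **(F2)** Given $y_1,\dots,y_n$, assign each coordinate to an index $i$ for which $|y_i|$ is largest there. The resulting restrictions $y_i'$ are disjointly supported, and $|y_i-y_i'|\le\sum_{l\ne i}|y_i|\wedge|y_l|$.

Consider a bounded centered family in a reflexive space of this kind. Applying (F1) one variable at a time gives $\operatorname{Lim}\||x_{s_i}|\wedge|x_{s_l}|\|=0$ for $i\ne l$. By (F2), the vectors may be treated as disjointly supported when computing $|c|_{\mathbf x}$.

Call a seminorm on $c_{00}$ *tame* if it is zero or equivalent to $\|\cdot\|_E$. We prove the following two statements for all $k\ge0$.

* **$(X_k)$** For every bounded centered $[\mathbb N]^k$-family in $X$, the seminorm $|\cdot|_{\mathbf x}$ is tame.
* **$(E_k)$** For every bounded $[\mathbb N]^k$-family in $E$, the seminorm $c\mapsto\operatorname{Lim}\|\bigoplus c_iu_{s_i}\|_E$ is tame.

Statement $(X_0)$ is trivial.

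*$(X_k)$ implies $(E_k)$.* We may assume that $u_s=u_s^*$. The coordinatewise limit $u=\lim_su_s$ belongs to $E$ by bounded completeness. Put $w_s=u_s-u$. Since $u_s(j)\le\|u_s\|_E/\lambda(j)$ and $\lambda(j)\to\infty$, we have $\lim_s\|w_s\|_\infty=0$. Therefore $z_s=\sigma(w_s)$ is a bounded centered family in $X$.

Coordinatewise,
$$\max_i|c_i|z_{s_i}\le\sigma\Big(\bigoplus_ic_iw_{s_i}\Big)\le\sum_i|c_i|z_{s_i}.$$
By (5.2) and asymptotic disjointness, $\operatorname{Lim}\|\bigoplus c_iw_{s_i}\|_E=|c|_{\mathbf z}$, which is tame. This settles the case $u=0$. If $u\ne0$, then
$$u(1)\|c\|_E\le\operatorname{Lim}\Big\|\bigoplus c_iu_{s_i}\Big\|_E\le2\|u\|_E\|c\|_E+|c|_{\mathbf z},$$
and the seminorm is again tame.

*$(X_{k-1})$ and $(E_{k-1})$ imply $(X_k)$.* For $t\in[\mathbb N]^{k-1}$, let $x_t'$ be the weak limit of $x_{t\cup\{j\}}$, and put $y_{t\cup\{j\}}=x_{t\cup\{j\}}-x_t'$. Weak lower semicontinuity gives $|c|_{\mathbf x'}\le|c|_{\mathbf x}$. Hence
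$$\tfrac13\big(|c|_{\mathbf x'}+|c|_{\mathbf y}\big)\le|c|_{\mathbf x}\le|c|_{\mathbf x'}+|c|_{\mathbf y}.$$
The seminorm $|\cdot|_{\mathbf x'}$ is tame by $(X_{k-1})$.

For fixed $t$, the sequence $(y_{t\cup\{j\}})_j$ tends to zero coordinatewise along $\mathcal U$. After truncations whose norms tend to zero along $\mathcal U$, it becomes an escaping sequence $\mathbf y_t$. Apply Lemma 5.1 to the last $n$ limits in the definition of $|c|_{\mathbf y}$. Up to constants, $|c|_{\mathbf y}$ lies between the two seminorms
$$\operatorname{Lim}\Big\|\bigoplus_ic_iu^\pm(\mathbf y_{t_i})\Big\|_E.$$
Both are tame by $(E_{k-1})$, and each vanishes exactly when $\lim_t\|\mathbf y_t\|=0$. So $|\cdot|_{\mathbf y}$ is tame, which completes the induction.

By $(E_1)$, no normalized block sequence in $E$ is equivalent to the basis of $\ell_1$. Thus $E$ is reflexive. A normalized weakly null $[\mathbb N]^k$-sequence in $E$ is centered, and hence asymptotically disjoint. By $(E_k)$, any spreading model it generates is equivalent to $\|\cdot\|_E$. ∎

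## 6. Proof of Theorem D

We use the terminology of [AKT] and the following results from it, for regular thin families $\mathcal F$ and $\mathcal G$. Limits in this section are ordinary limits as the minima of the indices tend to infinity.

* **(P1)** Every finite coloring of the plegma $n$-tuples of $\mathcal F$ becomes constant on passing to an infinite subset (Theorem 3.5). A plegma pair $(s,t)$ in $\mathcal F$ satisfies $|s|\le|t|$ (Lemma 3.3), and hence $\max s<\max t$.
* **(P2)** An $\mathcal F$-sequence in a compact metrizable space extends, on passing to an infinite subset $L$, to a continuous map on $\widehat{\mathcal F}\upharpoonright L$ (Theorem 5.10).
* **(P3)** On passing to an infinite subset $L$, every $t\in\mathcal F$ contained in $L'=\{L(2i):i\in\mathbb N\}$ starts an infinite plegma path in $\mathcal F\upharpoonright L$ (Corollary 2.13 and §3.2).
* **(P4)** If $o(\mathcal F)<o(\mathcal G)$ and $L$ is infinite, no map $\mathcal F\upharpoonright L\to\mathcal G$ preserves plegma pairs (Theorem 3.18).

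The idea is to encode each regular thin family in a logarithmic growth rate, while using only countably many coordinates.

### The space

Enumerate the finite subsets of $\mathbb N$ as $(r_n)_{n\ge1}$. For a family $\mathcal A$ of finite sets, put
$$\rho(\mathcal A)=1+\sum_{r_n\in\mathcal A}3^{-n},\qquad\mathcal A_{\le n}=\mathcal A\cap\mathcal P(\{1,\dots,n\}).$$
The map $\rho$ is injective, takes values in $[1,2]$, and satisfies $\rho(\mathcal A_{\le n})\to\rho(\mathcal A)$.

Let $V$ be the countable set of pairs $v=(s,A)$ with $\emptyset\ne s\in A\subseteq\mathcal P(\{1,\dots,\max s\})$. Put $\rho(v)=\rho(A)$. Draw an arrow $(s,A)\to(s',A')$ if $(s,s')$ is a plegma pair, $\max s<\max s'$, and $A=A'_{\le\max s}$. Two vertices are *adjacent* if there is an arrow in either direction. A *clique* is a set of pairwise adjacent vertices.

For $x\in c_{00}(V)$ and $m\ge1$, define
$$\tau_m(x)=2^{-m/2}\sup\Big\{\sum_{v\in P}m^{\rho(v)}|x(v)|:P\text{ a clique},\ |P|\le2^m\Big\},$$
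$$\|x\|^2=\|x\|_2^2+\sum_m\tau_m(x)^2.$$
The sum is finite because $\tau_m(x)\le2^{-m/2}m^2\|x\|_1$. Let $Z$ be the completion. Its unit vectors form a $1$-unconditional basis.

Since $\tau_m\le m^2\|\cdot\|_2$, each norm $(2^{-m}\|\cdot\|_2^2+\tau_m^2)^{1/2}$ is equivalent to a Hilbert norm. The space $Z$ embeds diagonally in the $\ell_2$-sum of the corresponding spaces, so it is reflexive.

**Lemma 6.1.** *Let $n=2^r$, and let $y$ be a sum of $n$ disjointly supported vectors $y_i$ of norm at most one. Then*
$$\sum_{m>2r}\tau_m(y)^2\le48(r+1)n.$$

*Proof.* Fix $m>2r$ and a clique $P$ with $|P|\le2^m$. Put $P_i=P\cap\operatorname{supp}y_i$, and let $m_i$ be the least integer with $m_i\ge m-r$ and $|P_i|\le2^{m_i}$. Then $m/2<m_i\le m$, and
$$\sum_i2^{m_i}\le\sum_i(2^{m-r}+2|P_i|)\le3\cdot2^m.$$
The value of $P$ in the definition of $\tau_m(y)$ is at most $4\sum_i2^{(m_i-m)/2}\tau_{m_i}(y_i)$. By Cauchy–Schwarz,
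$$\tau_m(y)^2\le48\sum_i\sum_{k=m-r}^m\tau_k(y_i)^2.$$
Now sum over $m$. ∎

### A model of order $\xi$

Fix a regular thin family $\mathcal G$ of order $\xi$, and put $\rho=\rho(\mathcal G)$. By (P1), the map $s\mapsto(s,\mathcal G_{\le\max s})$ sends plegma families in $\mathcal G$ to cliques. The corresponding unit vectors therefore admit the spreading model
$$\|c\|_{\mathcal G}^2=\|c\|_2^2+\sum_mm^{2\rho}2^{-m}\Big(\sum_{j\le2^m}c_j^*\Big)^2.$$

Suppose that an $\mathcal F$-sequence $(x_t)$ in $Z$ generates an equivalent model. We shall show that $o(\mathcal F)\ge\xi$. Let $\Lambda(n)$ be the norm of $1_n$ in that model. Then
$$\Lambda(2^r)^2\asymp2^rr^{2\rho}.\tag{6.1}$$
We may assume $\|x_t\|\le1$. Below we pass to infinite subsets without changing notation.

**Step 1: asymptotic disjointness.** By (P2), extend $t\mapsto x_t$ weakly continuously to $\widehat{\mathcal F}$. Weak lower semicontinuity gives $n\|x_\emptyset\|\le\Lambda(n)$, so $x_\emptyset=0$ by (6.1).

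Given $\varepsilon>0$, every infinite subset contains a plegma pair with $\||x_s|\wedge|x_t|\|<\varepsilon$. To find one, start with $s=t=\emptyset$. Append sufficiently large integers alternately to $s$ and $t$, and stop extending a set once it belongs to $\mathcal F$. Weak continuity and (F1) preserve the strict inequality at each step. The process ends because $\widehat{\mathcal F}$ is well founded.

By (P1) and diagonalization, we may assume that $\||x_s|\wedge|x_t|\|\to0$ along plegma pairs. For a plegma family $(t_1,\dots,t_n)$, let $y$ be the sum of the disjoint restrictions of the $x_{t_i}$ given by (F2). Then
$$|y|=\max_i|x_{t_i}|,\qquad\|y\|\to\Lambda(n).$$

**Step 2: some coordinate has exponent $\rho$.** Choose distinct vertices $v_1(t),v_2(t),\dots$, covering the support of $x_t$, with $|x_t(v_j(t))|=(x_t)_j^*$. By (P1) and diagonalization, we may assume that for every $j$,
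$$(x_t)_j^*\to u_j,\qquad\rho(v_j(t))\to\rho_j.$$
We may also assume that, for all sufficiently distant plegma pairs, $v_j(s)$ and $v_j(t)$ are either always adjacent or never adjacent. Call $j$ *good* in the first case and *bad* in the second. Note that $\sum u_j^2\le1$.

Fix $n=2^r$. If $j$ is good, use the clique $\{v_j(t_i):i\le n\}$ in $\tau_r(y)$. This gives
$$\Lambda(2^r)^2\ge2^ru_j^2r^{2\rho_j}.\tag{6.2}$$

For an upper estimate, observe that each coordinate of $y$ was assigned to one $x_{t_i}$, and so has a well defined rank $j$ in that vector. Write $y=y'+y''+y'''$, where the three terms contain the good ranks $j\le n^2$, the bad ranks $j\le n^2$, and the ranks $j>n^2$, respectively. Let $m\le2r$.

* The entries of $y'''$ are at most $1/n$ in absolute value, so $\tau_m(y''')\le m^2$.
* Eventually a clique contains at most one coordinate of each bad rank $j\le n^2$. By Cauchy–Schwarz, $\limsup\tau_m(y'')\le m^2(\sum u_j^2)^{1/2}\le m^2$.
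* Hardy's inequality gives $\sum_m2^{-m}(\sum_{j\le2^m}z_j^*)^2\le8\|z\|_2^2$. Applied to $z(v)=(2r)^{\rho(v)}y'(v)$, it yields
$$\limsup\sum_{m\le2r}\tau_m(y')^2\le8n\sum_{j\text{ good}}u_j^2(2r)^{2\rho_j}.$$

Combine these bounds with Lemma 6.1, $\|y\|_2^2\le n$, and $r^5=O(2^r)$. For an absolute constant $C$,
$$\Lambda(2^r)^2\le C2^r\Big(r+\sum_{j\text{ good}}u_j^2r^{2\rho_j}\Big).\tag{6.3}$$

By (6.1) and (6.2), every good $j$ with $u_j>0$ has $\rho_j\le\rho$. If all these inequalities were strict, then (6.3), dominated convergence and $\rho\ge1$ would give $\Lambda(2^r)^2=o(2^rr^{2\rho})$. This contradicts (6.1). Hence some good $j$ has $\rho_j=\rho$.

**Step 3: the exponent recovers the family.** For this $j$, write $v_j(t)=(\phi(t),A(t))$. By (P1) and (P3), choose $L$ so that (P3) holds and all plegma pairs in $\mathcal F\upharpoonright L$ give arrows in the same direction. The arrows point forward, since otherwise $\max\phi(t)$ would strictly decrease along an infinite plegma path. Thus $\phi$ preserves plegma pairs.

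Let $t\in\mathcal F\upharpoonright L'$, and take an infinite plegma path $t=t_0,t_1,\dots$ in $\mathcal F\upharpoonright L$. Put $\mathcal A=\bigcup_kA(t_k)$. The definition of the arrows gives
$$A(t_k)=\mathcal A_{\le\max\phi(t_k)},\qquad\max\phi(t_k)\to\infty.$$
Since $\min t_k\to\infty$, we obtain $\rho(\mathcal A)=\rho_j=\rho(\mathcal G)$. Therefore $\mathcal A=\mathcal G$, and $\phi(t)\in A(t)\subseteq\mathcal G$.

So $\phi$ is a plegma preserving map from $\mathcal F\upharpoonright L'$ to $\mathcal G$. By (P4), $o(\mathcal F)\ge o(\mathcal G)=\xi$. ∎

## 7. What is not settled

Submultiplicativity is necessary in Theorem A without any hypothesis on $E(\mathbb Q)$, but sufficiency is proved only under that hypothesis. Theorem C concerns finite orders only. It also does not settle Rosenthal's problem [FPR], in which every normalized block sequence is assumed to have an actual subsequence equivalent to the basis.
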